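\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\mueta}{\mu_\eta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
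\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The B\'ekoll\'e--Bonami theorem on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bounded symmetric domains on which invariant averages characterize weighted bounds for the Bergman projection. They are exactly the products of balls. On such a product, a test on normalized reproducing kernels characterizes boundedness for all $1<p<\infty$ and all operator weights. On every other bounded symmetric domain, we construct a scalar weight that satisfies each necessary invariant averaging condition, although the projection is unbounded on the weighted $L^2$ space. In particular, the Berezin condition is not sufficient. The proof turns a scalar weight on the domain into an operator weight on a ball. It then uses a Cantor set with a very weak fractal uncertainty principle. The same reduction gives a criterion that is valid in every rank. In this criterion, a single kernel is replaced by the span of the kernels along a fibre.
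\end{abstract}

\section{Introduction}
Can the good weights for a Bergman projection be recognized by taking averages? On the unit ball they can, by the theorem of B\'ekoll\'e and Bonami \cite{Bekolle82,BB78}. This theorem has been extended in two directions. Huo, Wagner, and Wick \cite{HWW21} treated several classes of smooth pseudoconvex domains. Aleman and Constantin \cite{AC12} allowed operator weights on the disc for $p=2$, and Xu and Dong \cite{XuDong26} did so for all $1<p<\infty$.

The balls are the bounded symmetric domains of rank one. We study the question in arbitrary rank. For irreducible domains of higher rank, the work known to us concentrates on generalized power weights; see \cite{BBGR04,CalziPeloso}. There is a good reason to expect a positive answer. B\'ekoll\'e, Berger, Coburn, and Zhu \cite{BBCZ90} proved that, in every rank, the commutator $[b,P]$ is bounded on $L^2$ exactly when $b$ has bounded mean oscillation with respect to the Berezin averages. This commutator is the derivative of $e^{\varepsilon b}Pe^{-\varepsilon b}$ at $\varepsilon=0$. So the infinitesimal form of the B\'ekoll\'e--Bonami theorem is always true. We show that the theorem itself is true only on products of balls.

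Let $D$ be a bounded symmetric domain in its Harish-Chandra realization. Let $h(z,\zeta)$ be its generic norm and let $dV$ be Lebesgue measure. For $\eta>-1$, consider the probability measure
\[
 d\mueta(z)=c_\eta\,h(z,z)^\eta\,dV(z).
\]
The Bergman projection $P_\eta$ is the orthogonal projection of $L^2(\mueta)$ onto the holomorphic functions. Denote its kernel by $K$. If $D$ is irreducible of genus $\mathsf g$, then $K=h^{-\mathsf g-\eta}$ \cite{FK90}. In general $K$ is a product of such kernels. For $\lambda\in D$, put
\[
 k_\lambda=\frac{K(\cdot,\lambda)}{K(\lambda,\lambda)^{1/2}},
 \qquad
 E_\lambda f=k_\lambda\int_D f\,\overline{k_\lambda}\,d\mueta .
\]

Let $1<p<\infty$, let $p'$ be the conjugate exponent, and let $\Hh\ne\{0\}$ be a separable Hilbert space. An \emph{operator weight} is a function $W$ on $D$ whose values are almost everywhere positive invertible operators on $\Hh$. We require that $W^{1/p}e\in L^p_{\rm loc}$ and $W^{-1/p}e\in L^{p'}_{\rm loc}$ for every $e\in\Hh$. The norm of $f$ in $L^p(W)$ is the norm of $W^{1/p}f$ in $L^p(\mueta;\Hh)$. We write $\|T\|_{L^p(W)}$ for the norm of an operator on this space. A \emph{scalar weight} is the case $\Hh=\Cx$.

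In higher rank there is no obvious choice of Carleson squares. We therefore allow any shape. A \emph{test pair} $\psi=(\psi_1,\psi_2)$ consists of two nonnegative measurable functions on $D$, neither of which vanishes almost everywhere. For a scalar weight, set
\begin{equation}\label{eq:char}
 [w]_\psi=\sup_{\varphi\in\Aut(D)}
 \left(\int_D\psi_1\,(w\circ\varphi)\,d\mueta\right)
 \left(\int_D\frac{\psi_2}{w\circ\varphi}\,d\mueta\right).
\end{equation}
We call $[w]_\psi<\infty$ an \emph{invariant averaging condition}. On the disc, the indicator of a half-disc gives the usual class $B_2$. The pair $(1,1)$ gives the \emph{Berezin condition}
\begin{equation}\label{eq:berezin}
 [w]_{(1,1)}=\sup_{\lambda\in D}\int_D|k_\lambda|^2w\,d\mueta\int_D|k_\lambda|^2w^{-1}\,d\mueta
 =\sup_{\lambda\in D}\|E_\lambda\|_{L^2(w)}^2<\infty .
\end{equation}

The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $D$, $\eta$, and $p$. We can now state the classification.

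\begin{theorem}[Classification]\label{thm:main}
Let $D$ be a bounded symmetric domain and let $\eta>-1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $D$ is a product of balls.
\item For every $1<p<\infty$ and every operator weight $W$, the projection $P_\eta$ is bounded on $L^p(W)$ if and only if $\sup_\lambda\|E_\lambda\|_{L^p(W)}<\infty$.
\item There is a test pair $\psi$ such that, for every scalar weight $w$, the projection $P_\eta$ is bounded on $L^2(w)$ if and only if $[w]_\psi<\infty$.
\end{enumerate}
\end{theorem}

The deeper implication is (iii)$\Rightarrow$(i). We prove more: one weight defeats all test pairs at once.

\begin{theorem}\label{thm:three}
Suppose that $D$ is not a product of balls, and let $\eta>-1$. There are scalar weights $w_-$, $w$, $w_+$ on $D$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $P_\eta$ is bounded on $L^2(w_-)$ and on $L^2(w_+)$.
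\item $P_\eta$ is unbounded on $L^2(w)$.
\item For every test pair $\psi$, we have $[w]_\psi\le C_\psi[w_-]_\psi[w_+]_\psi$.
\end{enumerate}
Thus $w$ satisfies every invariant averaging condition that is necessary for boundedness. If $\eta$ is an integer, and in particular if $\eta=0$, then $w$ satisfies the Berezin condition.
\end{theorem}

The weights are explicit. The smallest case is the Siegel half-space of symmetric matrices $\left(\begin{smallmatrix}\tau&v\\ v&\omega\end{smallmatrix}\right)$. Write $v=x-\tau\xi$ with $x,\xi$ real. Then
\[
 w=|\tau|^{-a}\left(\frac{\dist(\xi,\Ca)}{\dist(x,\Ca)}\right)^{\delta}
\]
for suitable $a,\delta>0$ and a Cantor set $\Ca\subset\R$. To obtain $w_+$ or $w_-$, replace one of the two copies of $\Ca$ by a point.

The implication (i)$\Rightarrow$(ii) has the following quantitative form.

\begin{theorem}\label{thm:balls}
Let $D$ be a product of $l$ balls, let $\eta>-1$, and let $1<p<\infty$. For an operator weight $W$, put $A=\sup_\lambda\|E_\lambda\|_{L^p(W)}$. Then
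\[
 A\lesssim\|P_\eta\|_{L^p(W)}\lesssim A^{1+l(p+p')}.
\]
The constants are independent of $W$ and $\Hh$.
\end{theorem}

For the disc, this is the theorem of \cite{XuDong26}. Matrix weights on the ball were treated for $p=2$ in \cite{HuoWick24}. We have not tried to optimize the power of $A$.

Our last result repairs the kernel test in higher rank. An irreducible domain has a natural holomorphic fibration $\pi$ over a ball $\mathbb B$; see Section~\ref{sec:fibration}. In rank one, $\pi$ is the identity. For $\lambda\in\mathbb B$, let $\Pi_\lambda$ be the orthogonal projection of $L^2(\mueta)$ onto the closed span of the kernels $k_z$ with $\pi(z)=\lambda$.

\begin{theorem}\label{thm:fibre}
Let $D$ be irreducible and let $\eta>-1$. For a scalar weight $w$, put $A=\sup_{\lambda\in\mathbb B}\|\Pi_\lambda\|_{L^2(w)}$. Then $A\lesssim\|P_\eta\|_{L^2(w)}\lesssim A^5$.
\end{theorem}

Here is the idea behind Theorem~\ref{thm:three}. The Bergman space of $D$ is a vector-valued Bergman space on $\mathbb B$. In rank two, after a central frequency is fixed, the vectors lie in $L^2(\R^N)$. The coordinates $\xi$ and $x$ become position and frequency. A scalar weight on $D$ thus acts as an operator weight on $\mathbb B$. Boundedness requires an estimate for every vector, whereas a reproducing kernel of $D$ tests only a Gaussian. A Gaussian cannot concentrate close to a Cantor set in both position and frequency. By the fractal uncertainty principle \cite{BourgainDyatlov18}, no function can do so without some power loss. But Dyatlov and Jin \cite{DyatlovJin17} observed that this power is arbitrarily small for suitable Cantor sets with a large base. We use a set of this kind. The factor $|\tau|^{-a}$ brings the weight so close to the critical range that the difference becomes decisive.

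The proof of Theorem~\ref{thm:balls} also builds on earlier ideas. Necessity uses the multipliers of \cite{AC12}. Sufficiency is a continuous version of the layer argument of \cite{XuDong26}; a related decay estimate occurs in \cite{LimaniPott}. We replace the dyadic kernel expansion of \cite{XuDong26} by an integral formula of Coifman and Rochberg \cite{CR80}.

Section~\ref{sec:prelim} fixes the normalizations. Section~\ref{sec:balls} treats products of balls. Section~\ref{sec:fibration} describes the fibration and proves Theorem~\ref{thm:fibre}. Section~\ref{sec:ranktwo} constructs the three weights in rank two. Section~\ref{sec:averages} compares their averages and passes to arbitrary rank.

\section{Weights and normalized kernels}\label{sec:prelim}
An \emph{elementary function} is a finite sum of terms $be$, where $e$ is a vector and $b$ is a bounded measurable scalar function with compact support. Let $T$ have a continuous scalar kernel. By definition, $\|T\|_{L^p(W)}$ is the least constant in
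\[
 \|W^{1/p}T(W^{-1/p}F)\|_p\le C\|F\|_p\qquad(F\text{ elementary}).
\]
Suppose that $w$ is scalar, $p=2$, and $T$ is bounded on $L^2$. Elementary functions are dense in $L^2(1+w^{-1})$. Hence $\|T\|_{L^2(w)}$ is also the least constant in
\[
 \|Tf\|_{L^2(w)}\le C\|f\|_{L^2(w)}\qquad(f\in L^2\cap L^2(w)).
\]
We use this as the definition for any bounded operator on any $L^2$ space. Unitary maps that commute with multiplication by $w$ preserve this norm. The transformation law of the kernel gives
\begin{equation}\label{eq:invariance}
 \|P_\eta\|_{L^2(w\circ\varphi)}=\|P_\eta\|_{L^2(w)}\qquad(\varphi\in\Aut(D)).
\end{equation}

\begin{lemma}\label{lem:truncate}
Let $T$ be a nonzero orthogonal projection in $L^2$. Put $w_j=((w+1/j)^{-1}+1/j)^{-1}$. Then $w_j$ and $w_j^{-1}$ are bounded, and $\|T\|_{L^2(w)}=\sup_{j\ge1}\|T\|_{L^2(w_j)}$.
\end{lemma}
\begin{proof}
Every weighted norm of $T$ is at least $1$, and the unweighted norm is $1$. So adding a positive constant to the weight does not increase the norm. Inverting the weight does not change it, since $T$ is self-adjoint. Thus $\|T\|_{L^2(w_j)}\le\|T\|_{L^2(w)}$. For the converse, note that $w_j\to w$ and $w_j\le w+1$. Apply Fatou's lemma and dominated convergence.
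\end{proof}

It is convenient to divide all functions by $K(z,z)^{1/2}$. Put
\[
 d\nu(z)=K(z,z)\,d\mueta(z),\qquad
 \kappa(z,\zeta)=\kappa_\zeta(z)=\frac{K(z,\zeta)}{K(z,z)^{1/2}K(\zeta,\zeta)^{1/2}}.
\]
Then $P_\eta$ and $E_\lambda$ have the kernels $\kappa(z,\zeta)$ and $\kappa_\lambda(z)\overline{\kappa_\lambda(\zeta)}$ with respect to the invariant measure $\nu$. The function $W^{1/p}$ is multiplied by $K(z,z)^{1/2-1/p}$, which is harmless because $W$ is arbitrary. In this normalization, a biholomorphic change of variables only conjugates the operators by a unimodular function.

We realize a ball as the half-space
\[
 \mathcal U=\{z=(z',z_n)\in\Cx^n:\rho(z)>0\},\qquad
 \rho(z,\zeta)=\frac{z_n-\overline{\zeta_n}}{2i}-\ip{z'}{\zeta'},\qquad \rho(z)=\rho(z,z).
\]
With $\alpha=n+1+\eta>n$, we have
\begin{equation}\label{eq:kappa}
 \kappa(z,\zeta)=\frac{(\rho(z)\rho(\zeta))^{\alpha/2}}{\rho(z,\zeta)^\alpha},
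 \qquad d\nu=c\,\rho^{-n-1}dV.
\end{equation}
Recall the identity and the quasi-triangle inequality
\begin{equation}\label{eq:rho}
 2\re\rho(z,\zeta)=\rho(z)+\rho(\zeta)+|z'-\zeta'|^2,
 \qquad |\rho(z,\lambda)|\lesssim|\rho(z,\zeta)|+|\rho(\zeta,\lambda)|.
\end{equation}
On the horosphere $\{\rho(\zeta)=t\}$, let $d\zeta$ be Lebesgue measure in $(\zeta',\re\zeta_n)$. Then $dV=d\zeta\,dt$. A translation and a dilation of these coordinates give
\begin{align}
 \int_{\rho(\zeta)=t}|\rho(z,\zeta)|^{-n-1}\,d\zeta&=\frac c{\rho(z)+t},\label{eq:horo1}\\
 \big|\{\zeta:\rho(\zeta)=t,\ |\rho(z,\zeta)|\le2t\}\big|&\asymp t^n\qquad\text{if }\rho(z)\le t.\label{eq:horo2}
\end{align}

We quote two facts. First, for $s>n+1$ there is $c>0$ such that
\begin{equation}\label{eq:CR}
 \int_{\mathcal U}\frac{\rho(\lambda)^s}{\rho(z,\lambda)^s\rho(\lambda,\zeta)^s}\,dV(\lambda)
 =\frac c{\rho(z,\zeta)^{s-n-1}};
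\end{equation}
see \cite{CR80} or \cite[Key Lemma]{LLHZ}. Second, for every $\alpha>n$, the modulus of the kernel \eqref{eq:kappa} defines a bounded operator on $L^2(\nu)$ \cite[Theorem~1]{LLHZ}.

\section{Products of balls}\label{sec:balls}
We prove a statement that also covers the situation of Theorem~\ref{thm:fibre}. Let $D$ be a product of $l$ balls. Let $\Hh,\Kk$ be nonzero separable Hilbert spaces. Let $U(z),U_\#(z):\Hh\to\Kk$ be bounded operators such that
\begin{equation}\label{eq:pair}
 U_\#(z)^*U(z)=I\quad\text{almost everywhere}.
\end{equation}
Assume that $U$ and $U^*$, applied to any fixed vector, give functions in $L^p_{\rm loc}$. Assume the same for $U_\#$ and $U_\#^*$ with exponent $p'$. Let $\Nn(T)$ be the least constant in
\[
 \|UT(U_\#^*F)\|_{L^p(\nu)}\le C\|F\|_{L^p(\nu)}\qquad(F\text{ elementary}).
\]
Equivalently, $\Nn(T)$ is the bound of the form $\int\ip{T(U_\#^*F)}{U^*G}\,d\nu$ on elementary functions in $L^p\times L^{p'}$.

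\begin{proposition}\label{prop:pair}
Put $A=\sup_\lambda\Nn(E_\lambda)$. Then $A\lesssim\Nn(P_\eta)\lesssim A^{1+l(p+p')}$.
\end{proposition}

Theorem~\ref{thm:balls} is the case $U=W^{1/p}$, $U_\#=W^{-1/p}$.

\subsection{The necessity part}
\begin{proof}[Proof of the lower bound]
Use the bounded realization of each ball. Let $\varphi_\lambda$ be the automorphism that exchanges $\lambda$ and $0$. On one ball,
\[
 \kappa_\lambda(z)\overline{\kappa_\lambda(\zeta)}
 =\kappa(z,\zeta)\big(1-\ip{\varphi_\lambda(z)}{\varphi_\lambda(\zeta)}\big)^\alpha .
\]
This is clear for $\lambda=0$ and follows in general by invariance. Expand
\[
 (1-\ip z\zeta)^\alpha=\sum_{j\ge0}(-1)^j\binom\alpha j\sum_{|\beta|=j}\frac{j!}{\beta!}z^\beta\overline\zeta^{\,\beta}.
\]
The inner sum has $O(j^{n-1})$ terms. Each function $(j!/\beta!)^{1/2}z^\beta$ has modulus at most one on the ball. Also $|\binom\alpha j|=O(j^{-\alpha-1})$ and $\alpha>n$. Multiplying these expansions over the $l$ factors, we obtain
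\[
 E_\lambda f=\sum_ic_i\,b_iP_\eta(\overline{b_i}f),\qquad |b_i|\le1,\qquad\sum_i|c_i|\lesssim1 .
\]
Here the $b_i$ are scalar functions and $f$ is integrable with compact support. Scalar functions commute with $U$ and $U_\#^*$. Hence $\Nn(E_\lambda)\lesssim\Nn(P_\eta)$.
\end{proof}

\subsection{The sufficiency part}
\begin{proof}[Proof of the upper bound]
Assume $A<\infty$ and realize each ball as a half-space. For elementary $F$ and $G$, put
\[
 J_\lambda F=\int\overline{\kappa_\lambda}\,U_\#^*F\,d\nu,\qquad
 J^\#_\lambda G=\int\overline{\kappa_\lambda}\,U^*G\,d\nu .
\]
The form associated with $E_\lambda$ is
\begin{equation}\label{eq:form}
 \ip{J_\lambda F}{J^\#_\lambda G}
 =\int\ip{\kappa_\lambda UJ_\lambda F}{G}\,d\nu
 =\int\ip{F}{\kappa_\lambda U_\#J_\lambda^\#G}\,d\nu .
\end{equation}
In particular,
\begin{equation}\label{eq:dualbound}
 \|\kappa_\lambda U_\#J^\#_\lambda G\|_{p'}\le A\|G\|_{p'}.
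\end{equation}

\smallskip\noindent\emph{1. A lower bound for the mass of a set.}
We claim that, for every measurable $S$ and every $e\in\Hh$,
\begin{equation}\label{eq:mass}
 \|\kappa_\lambda Ue\|_p\int_S|\kappa_\lambda|^2\,d\nu\le A\|\mathbf1_S\kappa_\lambda Ue\|_p .
\end{equation}
Indeed, \eqref{eq:pair} gives
\[
 \int_S|\kappa_\lambda|^2\,d\nu\int\ip{\kappa_\lambda Ue}{G}\,d\nu
 =\int_S|\kappa_\lambda|^2\ip{e}{J_\lambda^\#G}\,d\nu
 =\int_S\ip{\kappa_\lambda Ue}{\kappa_\lambda U_\#J^\#_\lambda G}\,d\nu .
\]
Apply H\"older's inequality and \eqref{eq:dualbound}, and take the supremum over $G$. A compact $S$ in \eqref{eq:mass} shows that $\kappa_\lambda Ue\in L^p$. The choice $S=D$ then shows that $A\ge1$.

\smallskip\noindent\emph{2. Decay towards the boundary.}
Fix $\lambda$, $e$, and an index $i\le l$. For $j\ge0$, put
\[
 t=2^{-j}\rho(\lambda_i),\qquad m_j=\int_{\rho(z_i)\le t}\|\kappa_\lambda Ue\|^p\,d\nu .
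\]
For $\zeta$ in the $i$th factor with $\rho(\zeta)=t$, define a tent and its top half by
\[
 Q_\zeta=\{z\in D:\rho(z_i)\le t,\ |\rho(z_i,\zeta)|\le2t\},\qquad
 Q_\zeta^{\rm top}=\{z\in Q_\zeta:\rho(z_i)>t/2\}.
\]
Let $\tilde\lambda$ be the point $\lambda$ with $\lambda_i$ replaced by $\zeta$. By translation and dilation invariance, the integral of $|\kappa_{\tilde\lambda}|^2$ over $Q_\zeta^{\rm top}$ is a fixed positive number. On $Q_\zeta$, \eqref{eq:rho} gives $|\rho(z_i,\zeta)|\asymp t$ and $|\rho(z_i,\lambda_i)|\asymp|\rho(\zeta,\lambda_i)|$. So $|\kappa_\lambda/\kappa_{\tilde\lambda}|$ is comparable to a constant there. Applying \eqref{eq:mass} at $\tilde\lambda$ yields
\[
 \int_{Q_\zeta}\|\kappa_\lambda Ue\|^p\,d\nu\lesssim A^p\int_{Q_\zeta^{\rm top}}\|\kappa_\lambda Ue\|^p\,d\nu .
\]
Integrate over the horosphere and use \eqref{eq:horo2}. The result is $m_j\lesssim A^p(m_j-m_{j+1})$. Thus $m_j\le(1-cA^{-p})^jm_0$ for some $0<c<1$.

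\smallskip\noindent\emph{3. The form on two layers.}
For $\mathbf j=(j_1,\dots,j_l)$ with nonnegative integer entries, let $\Ll_{\mathbf j}(\lambda)$ be the set of $z$ such that
\[
 \max\Big\{0,\Big\lfloor\log_2\frac{\rho(\lambda_i)}{\rho(z_i)}\Big\rfloor\Big\}=j_i\qquad(1\le i\le l).
\]
These sets partition $D$. Put $\theta_{\mathbf j}=(1-cA^{-p})^{\max_ij_i/p}$, and define $\theta'_{\mathbf j}$ in the same way with $p'$. Step 2 and its symmetric version give
\[
 \|\mathbf1_{\Ll_{\mathbf j}(\lambda)}\kappa_\lambda Ue\|_p\le\theta_{\mathbf j}\|\kappa_\lambda Ue\|_p,\qquad
 \|\mathbf1_{\Ll_{\mathbf k}(\lambda)}\kappa_\lambda U_\#e\|_{p'}\le\theta'_{\mathbf k}\|\kappa_\lambda U_\#e\|_{p'}.
\]
Let $F$ vanish off $\Ll_{\mathbf k}(\lambda)$. The last expression in \eqref{eq:form}, together with \eqref{eq:dualbound}, shows by duality that $\|\kappa_\lambda UJ_\lambda F\|_p\le A\theta'_{\mathbf k}\|F\|_p$. If $G$ vanishes off $\Ll_{\mathbf j}(\lambda)$, the middle expression now gives
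\begin{equation}\label{eq:twolayers}
 |\ip{J_\lambda F}{J^\#_\lambda G}|\le A\theta_{\mathbf j}\theta'_{\mathbf k}\|F\|_p\|G\|_{p'}.
\end{equation}

\smallskip\noindent\emph{4. Integration in $\lambda$.}
Let $n_i$ be the dimension of the $i$th ball, and put
\[
 \chi_\lambda(z)=\prod_{i=1}^l\left(\frac{\rho(\lambda_i)}{\rho(z_i,\lambda_i)}\right)^{n_i+1}.
\]
This function is bounded by \eqref{eq:rho}. Formula \eqref{eq:CR}, with $s=\alpha+n+1$ in each factor, gives
\[
 \kappa(z,\zeta)=c\int\kappa_\lambda(z)\chi_\lambda(z)\overline{\kappa_\lambda(\zeta)\chi_\lambda(\zeta)}\,d\nu(\lambda).
\]
The integral of the modulus is bounded in $z,\zeta$, by Cauchy--Schwarz. So Fubini's theorem applies, and
\begin{equation}\label{eq:resolution}
 \int\ip{P_\eta(U_\#^*F)}{U^*G}\,d\nu
 =c\int\ip{J_\lambda(\overline{\chi_\lambda}F)}{J^\#_\lambda(\overline{\chi_\lambda}G)}\,d\nu(\lambda).
\end{equation}
For fixed $z$ and $\mathbf j$, we have
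\[
 \int\mathbf1_{\Ll_{\mathbf j}(\lambda)}(z)|\chi_\lambda(z)|\,d\nu(\lambda)\lesssim1.
\]
Indeed, by \eqref{eq:horo1}, the $i$th factor contributes a multiple of $\int dt/(\rho(z_i)+t)$. The range is $2^{j_i}\le t/\rho(z_i)<2^{j_i+1}$ if $j_i\ge1$, and $0<t/\rho(z_i)<2$ if $j_i=0$. Since $\chi_\lambda$ is bounded, it follows that
\[
 \int\|\mathbf1_{\Ll_{\mathbf k}(\lambda)}\chi_\lambda F\|_p^p\,d\nu(\lambda)\lesssim\|F\|_p^p,
\]
and likewise for $G$. Split both functions on the right of \eqref{eq:resolution} into layers. Use \eqref{eq:twolayers} and H\"older's inequality in $\lambda$. We obtain
\[
 \Nn(P_\eta)\lesssim A\sum_{\mathbf j}\theta_{\mathbf j}\sum_{\mathbf k}\theta'_{\mathbf k}\lesssim A\cdot A^{lp}\cdot A^{lp'}.\qedhere
\]
\end{proof}

\section{From scalar weights to operator weights}\label{sec:fibration}
\subsection{The fibration}
Let $\mathfrak H_N$ be the space of complex symmetric $N\times N$ matrices with positive definite imaginary part. A dot denotes the bilinear product on $\Cx^N$. We write $\Aut^0$ for the identity component of the automorphism group. The only structure theory we need is the following classical result.

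\begin{proposition}[Wolf--Kor\'anyi, Satake]\label{prop:structure}
Let $D$ be irreducible of rank $r\ge2$. There are an irreducible bounded symmetric domain $D_1$ of rank $r-1$, an integer $N\ge1$, and a holomorphic totally geodesic map $\Omega=X+iY:D_1\to\mathfrak H_N$ such that $D$ is biholomorphic to
\begin{equation}\label{eq:third}
 \big\{(\tau,v,\omega)\in D_1\times\Cx^N\times\Cx:\ t:=\im\omega-\im v\cdot Y(\tau)^{-1}\im v>0\big\}.
\end{equation}
The map $\Omega$ is equivariant for a homomorphism from a connected covering group of $\Aut^0(D_1)$ into ${\rm Sp}(2N,\R)$.
\end{proposition}

This is the realization of $D$ as a Siegel domain of the third kind over a maximal boundary component; see \cite{WK65} and \cite[Chapter~III]{Satake80}. We have applied a Cayley transform to pass from the Siegel disc to $\mathfrak H_N$. The inequality in \eqref{eq:third} says that $\left(\begin{smallmatrix}\Omega(\tau)&v\\ v^T&\omega\end{smallmatrix}\right)\in\mathfrak H_{N+1}$. For example, $\Omega(\tau)=\tau$ when $D=\mathfrak H_r$, and $\Omega(\tau)=\tau I$ for the tube over a light cone. The map $\Omega$ is not constant, since otherwise $D$ would be the product of $D_1$ and a ball.

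We identify $D$ with \eqref{eq:third} and write
\[
 v=x-\Omega(\tau)\xi,\qquad x,\xi\in\R^N.
\]
Then $(\tau,x,\xi,t,\re\omega)$ are smooth global coordinates, and $dV(v)=\det Y\,dx\,d\xi$. The domain has three kinds of automorphisms.
\begin{enumerate}[label=(\alph*)]
\item The maps $(v,\omega)\mapsto(v+x^0-\Omega\xi^0,\ \omega-2\xi^0\cdot v+\xi^0\cdot\Omega\xi^0+\omega^0)$, with real $x^0,\xi^0,\omega^0$. They fix $\tau$ and $t$, and they translate $(x,\xi)$.
\item The dilations $(v,\omega)\mapsto(cv,c^2\omega)$ with $c>0$.
\item Lifts of the elements of $\Aut^0(D_1)$, given by the action of ${\rm Sp}(2N,\R)$ on $\mathfrak H_{N+1}$. They fix $t$ and act linearly on $(x,\xi)$. Their complex Jacobians depend only on $\tau$.
\end{enumerate}
These maps generate a transitive group $\Gamma\subset\Aut^0(D)$. Each element of $\Gamma$ acts on $\tau$ by an element of $\Aut^0(D_1)$, and on $(x,\xi)$ by an invertible affine map. The action used in (c) also shows that we may compose $\Omega$ with any fixed symplectic map.

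For $m>0$ and $\tau\in D_1$, define a unit vector $\phi_\tau\in L^2(\R^N)$ and an operator $V_\tau$ by
\begin{equation}\label{eq:V}
\begin{aligned}
 \phi_\tau(q)&=(2m/\pi)^{N/4}(\det Y(\tau))^{1/4}e^{im\,q\cdot\Omega(\tau)q},\\
 V_\tau g(x,\xi)&=(m/\pi)^{N/2}\int_{\R^N}e^{2im\,q\cdot x}\phi_\tau(q-\xi)g(q)\,dq .
\end{aligned}
\end{equation}
We omit $m$ from the notation. By Plancherel's theorem, $V_\tau$ is an isometry from $L^2(\R^N)$ into $L^2(\R^{2N})$. The next lemma is the $L^2$ form of the Fourier--Jacobi expansion.

\begin{lemma}\label{lem:FJ}
Let $\eta>-1$. There are $\eta_1,\beta>-1$ with the following properties. Let $P_1,\kappa,\nu$ be the projection, normalized kernel, and invariant measure of $(D_1,\eta_1)$. Put
\[
 \Hh=L^2((0,\infty)\times\R^N),\qquad\Kk=L^2(t^\beta\,dx\,d\xi\,dt\,d\re\omega).
\]
Multiplication by a zero-free function identifies $L^2(D,\mueta)$ with $L^2(D_1,\nu;\Kk)$ in such a way that the following hold.
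\begin{enumerate}[label=(\roman*)]
\item $P_\eta=\Vv P_1\Vv^*$, where $(\Vv g)(\tau)=\Vv_\tau g(\tau)$ for a measurable family of isometries $\Vv_\tau:\Hh\to\Kk$. If $g=P_1g$, then $\Vv g$ vanishes on the fibre over $\tau$ if and only if $g(\tau)=0$.
\item If $w$ depends only on $\tau$, then $\|P_\eta\|_{L^2(w)}=\|P_1\|_{L^2(w)}$.
\item If $w$ depends only on $(\tau,x,\xi)$, then $\|P_\eta\|_{L^2(w)}=\operatorname*{ess\,sup}_{m>0}\|P^{(m)}\|_{L^2(w)}$. Here $P^{(m)}$ is the projection in $L^2(D_1,\nu;L^2(\R^{2N}))$ given by
\[
 P^{(m)}f(\tau)=\int_{D_1}\kappa(\tau,\tilde\tau)V_\tau V_{\tilde\tau}^*f(\tilde\tau)\,d\nu(\tilde\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1. The measure.}
The density of $\mueta$ is a power of the unweighted Bergman kernel on the diagonal. The same is true on \eqref{eq:third}, after we multiply functions by a holomorphic power of the Jacobian. Invariance under (a) and (b) shows that this kernel is $t^{-N-2}$ times a function of $\tau$. So the measure has the form $t^\beta\Psi(\tau)\,dV$.

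By (c), an element of $\Aut^0(D_1)$ changes $\log\Psi$ by a pluriharmonic function. By equivariance, the same holds for $\log\det Y$. Thus $\partial\bar\partial\log(\Psi\sqrt{\det Y})$ is an invariant form. Since $D_1$ is irreducible, it is a real multiple of $\partial\bar\partial\log h_1(\tau,\tau)$, where $h_1$ is the generic norm of $D_1$. Since $D_1$ is simply connected,
\begin{equation}\label{eq:base}
 \Psi(\tau)\sqrt{\det Y(\tau)}=|\Phi(\tau)|^2h_1(\tau,\tau)^{\eta_1}
\end{equation}
for some real $\eta_1$ and some zero-free holomorphic $\Phi$.

\smallskip\noindent\emph{2. Holomorphic functions.}
Let $f$ be holomorphic and square integrable. The domain is a tube in $(v,\omega)$ with convex base. By the mean value inequality, $f$ is square integrable in $(\re v,\re\omega)$, locally uniformly in the other variables. The Paley--Wiener theorem represents $f$ as a Fourier--Laplace integral in $(v,\omega)$. The Cauchy--Riemann equations in $\tau$ pass to the density of this integral. Let $m$ be the frequency dual to $\omega$. The exponentials with $m\le0$ are not square integrable over the base of the tube, so they do not occur. Write the frequency dual to $v$ as $2mq$. Since $\Omega$ is holomorphic, we get
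\begin{equation}\label{eq:PW}
 f(\tau,v,\omega)=\int_0^\infty\!\!\int_{\R^N}e^{im(\omega+2q\cdot v+q\cdot\Omega(\tau)q)}g(\tau,m,q)\,dq\,dm,
\end{equation}
with $g$ holomorphic in $\tau$. In the real coordinates, the exponential equals
\begin{equation}\label{eq:phase}
 e^{im\re\omega}\,e^{-mt}\,e^{-im\,\xi\cdot X\xi}\,e^{2im\,q\cdot x}\,e^{im(q-\xi)\cdot\Omega(q-\xi)}.
\end{equation}
Apply Plancherel's theorem in $(\re\omega,x)$, and then integrate in $\xi$ and $t$. This gives
\[
 \|f\|^2=\int_{D_1}\int_0^\infty\!\!\int_{\R^N}c(m)|g|^2\,dq\,dm\;\Psi\sqrt{\det Y}\,dV(\tau),
\]
where $c(m)$ is a constant times a power of $m$ times $\int_0^\infty e^{-2mt}t^\beta dt$. Conversely, every $g$ that is holomorphic in $\tau$ and has finite norm defines a holomorphic $f$. This is clear when $g$ has compact support in $(m,q)$, and it follows in general by density.

The Bergman space of $D$ is nonzero. Hence $\beta>-1$. By \eqref{eq:base}, the Bergman space of $D_1$ with weight $h_1^{\eta_1}$ is also nonzero. This forces $\eta_1>-1$ \cite{FK90}.

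\smallskip\noindent\emph{3. The projection.}
Absorb $c(m)^{1/2}$, $\Phi$, and the normalization of Section~\ref{sec:prelim} into $g$. Multiply $f$ by the corresponding function of $\tau$. For fixed $\tau$, formula \eqref{eq:PW} then defines an isometry $\Vv_\tau:\Hh\to\Kk$. By Step 2, $\Vv$ maps the range of $P_1$ on $\Hh$-valued functions onto the range of $P_\eta$. This proves (i). A function of $\tau$ commutes with $\Vv$, so (ii) follows.

For (iii), take the Fourier transform in $\re\omega$ and multiply by $e^{im\xi\cdot X\xi}$. This unitary map commutes with $w$. By \eqref{eq:phase}, it turns $\Vv_\tau g$ into $e_m(t)\,V_\tau[g(m,\cdot)](x,\xi)$, where $e_m$ is the unit vector in $L^2(t^\beta dt)$ proportional to $e^{-mt}$. So $P_\eta$ becomes the direct integral over $m>0$ of the tensor products of $P^{(m)}$ with the projection onto $e_m$. The norm of a direct integral is the essential supremum of the norms.
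\end{proof}

\subsection{The fibre criterion}
Apply Proposition~\ref{prop:structure} repeatedly, until the base has rank one. Composing the maps $(\tau,v,\omega)\mapsto\tau$ gives the fibration $\pi:D\to\mathbb B$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fibre}}]
Iterate Lemma~\ref{lem:FJ}(i), applying it to each coordinate of a vector-valued function. We get $P_\eta=\Vv P_{\mathbb B}\Vv^*$, where $P_{\mathbb B}$ is a weighted Bergman projection of $\mathbb B$. The operator $\Vv$ is given by isometries $\Vv_\tau$, $\tau\in\mathbb B$, with values in the $L^2$ space of the fibre. For $g=P_{\mathbb B}g$, the function $\Vv g$ vanishes on $\pi^{-1}(\lambda)$ exactly when $g(\lambda)=0$. Taking orthogonal complements in the Bergman spaces gives $\Pi_\lambda=\Vv E_\lambda\Vv^*$, where $E_\lambda$ now refers to $\mathbb B$.

Suppose first that $w$ and $w^{-1}$ are bounded. Then
\[
 U(\tau)=w(\tau,\cdot)^{1/2}\Vv_\tau,\qquad U_\#(\tau)=w(\tau,\cdot)^{-1/2}\Vv_\tau
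\]
are uniformly bounded and satisfy \eqref{eq:pair}. For $p=2$ we have $\Nn(P_{\mathbb B})=\|P_\eta\|_{L^2(w)}$ and $\Nn(E_\lambda)=\|\Pi_\lambda\|_{L^2(w)}$. Proposition~\ref{prop:pair} with $l=1$ gives both estimates. Lemma~\ref{lem:truncate} removes the restriction on $w$.
\end{proof}

\section{Three weights in rank two}\label{sec:ranktwo}
In this section $D$ is irreducible of rank two. Then $D_1$ is a ball. We realize it as $\mathcal U\subset\Cx^n$ and put $\alpha=n+1+\eta_1>n$. Normalize the invariant distance by
\[
 \cosh^2\frac{d(\tau,\tilde\tau)}2=\frac{|\rho(\tau,\tilde\tau)|^2}{\rho(\tau)\rho(\tilde\tau)}.
\]
Then $|\kappa|\asymp e^{-\alpha d/2}$. The curve $o_s=(0,ie^s)$ is a geodesic of unit speed. We choose the half-space coordinates so that $\Omega$ is not constant on it. Its image is a geodesic of $\mathfrak H_N$. After composing $\Omega$ with a symplectic map, we may assume that
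\begin{equation}\label{eq:geodesic}
 \Omega(o_s)=i\operatorname{diag}(e^{\vartheta_1s},\dots,e^{\vartheta_Ns}),\qquad\vartheta:=\vartheta_1>0 .
\end{equation}
For real $q\ne0$, the function $q\cdot Yq$ is positive and pluriharmonic. Harnack's inequality gives
\begin{equation}\label{eq:harnack}
 Y(\tau)\le e^{d(\tau,\tilde\tau)}Y(\tilde\tau).
\end{equation}
In particular $\vartheta\le1$. The map $-\Omega^{-1}$ also takes values in $\mathfrak H_N$. So \eqref{eq:harnack} holds for $\widehat Y=\im(-\Omega^{-1})$ as well.

Fix
\begin{equation}\label{eq:parameters}
 \delta=\min\Big\{\frac1{10},\frac{\alpha-n}2\Big\},\qquad
 a=\alpha-\frac{15}{16}\vartheta\delta,\qquad b=4L^2,
\end{equation}
where the integer $L$ is so large that $b^{\delta/8}>64$. Define the closed set
\[
 \Ca=\Big\{\sum_{j=-\infty}^Jc_jb^j:\ J\in\mathbb Z,\ c_j\in\{0,1,\dots,L-1\}\Big\}.
\]
Write $\Delta_F(y)=\dist(y,F)$. On $\R^{2N}$, put
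\[
 u_-=\left(\frac{\Delta_\Ca(\xi_1)}{|x_1|}\right)^\delta,\qquad
 u=\left(\frac{\Delta_\Ca(\xi_1)}{\Delta_\Ca(x_1)}\right)^\delta,\qquad
 u_+=\left(\frac{|\xi_1|}{\Delta_\Ca(x_1)}\right)^\delta .
\]
The three weights are
\begin{equation}\label{eq:weights}
 w_-=|\tau_n|^{-a}u_-,\qquad w=|\tau_n|^{-a}u,\qquad w_+=|\tau_n|^{-a}u_+ .
\end{equation}
Lemma~\ref{lem:cantor} shows that they and their reciprocals are locally integrable. All constants below are independent of $m$.

\subsection{Averages of the distance function}
Let $G_\sigma$ be the centered Gaussian probability density on $\R$ with variance $\sigma^2$.

\begin{lemma}\label{lem:cantor}
Suppose that $F=\Ca$ and $|\gamma|<1/2$, or that $F$ is a point and $|\gamma|<1$. Then, uniformly in $y\in\R$ and $\sigma>0$,
\[
 \fint_{y-\sigma}^{y+\sigma}\Delta_F^\gamma\asymp(\Delta_F^\gamma*G_\sigma)(y)\asymp(\Delta_F(y)+\sigma)^\gamma .
\]
Convolution with $G_\sigma$ is bounded on $L^2(\R,\Delta_F^\gamma)$, uniformly in $\sigma$. The constants may depend on $\gamma$.
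\end{lemma}

\begin{proof}
The part of $\Ca$ in a $b$-adic interval of length $b^J$ is covered by $L^k$ intervals of length $b^{J-k}$. Since $L\le b^{1/2}$, every interval $I$ satisfies
\[
 |\{y\in I:\Delta_\Ca(y)<\varepsilon|I|\}|\lesssim\varepsilon^{1/2}|I|\qquad(0<\varepsilon<1).
\]
For a point, the same holds with $\varepsilon$ in place of $\varepsilon^{1/2}$.

Let $I=[y-\sigma,y+\sigma]$. If $\Delta_F(y)\ge2\sigma$, then $\Delta_F\asymp\Delta_F(y)$ on $I$. Otherwise $\Delta_F\le3\sigma$ on $I$, and the last display gives $\fint_I\Delta_F^{-|\gamma|}\asymp\sigma^{-|\gamma|}$. Cauchy--Schwarz then gives $\fint_I\Delta_F^{|\gamma|}\asymp\sigma^{|\gamma|}$. This proves the estimate for intervals.

The Gaussian average is at least a constant times the average over $I$. It is at most a constant times $\sum_{j\ge0}4^{-j}\fint_{2^jI}\Delta_F^\gamma$. This proves the estimate for $G_\sigma$. Finally, the estimates for $\pm\gamma$ show that $\Delta_F^\gamma$ is an $A_2$ weight. Convolution with $G_\sigma$ is dominated by the maximal function, so Muckenhoupt's theorem \cite{Muckenhoupt72} applies.
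\end{proof}

\subsection{Estimates in the fibre}
Let $\widehat g(y)=(m/\pi)^{N/2}\int e^{2im\,q\cdot y}g(q)\,dq$. This transform is unitary. For a nonnegative function $f$ on $\R$, we have
\begin{equation}\label{eq:marginals}
\begin{aligned}
 \int|V_\tau g|^2f(\xi_1)\,dx\,d\xi&=\int|g(q)|^2(f*G_{\sigma(\tau)})(q_1)\,dq,&
 \sigma(\tau)^2&=\frac{(Y(\tau)^{-1})_{11}}{4m},\\
 \int|V_\tau g|^2f(x_1)\,dx\,d\xi&=\int|\widehat g(y)|^2(f*G_{\widehat\sigma(\tau)})(y_1)\,dy,&
 \widehat\sigma(\tau)^2&=\frac{(\widehat Y(\tau)^{-1})_{11}}{4m}.
\end{aligned}
\end{equation}
The first identity follows from Plancherel's theorem in $x$, because $|\phi_\tau|^2$ is a Gaussian density with covariance $(4mY)^{-1}$. For the second, write
\[
 V_\tau g(x,\xi)=(m/\pi)^{N/2}\int e^{2im\,\xi\cdot(x-y)}\widehat{\phi_\tau}(x-y)\widehat g(y)\,dy .
\]
The function $\widehat{\phi_\tau}(y)$ is a multiple of $e^{-im\,y\cdot\Omega^{-1}y}$. Now use Plancherel's theorem in $\xi$. By \eqref{eq:geodesic},
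\begin{equation}\label{eq:widths}
 \sigma(o_s)=\frac{e^{-\vartheta s/2}}{2\sqrt m},\qquad\widehat\sigma(o_s)=\frac{e^{\vartheta s/2}}{2\sqrt m}.
\end{equation}

For a weight $\upsilon$ on $\R^{2N}$, define
\[
 \Lambda_\upsilon(\tau,\tilde\tau)=\|V_\tau V_{\tilde\tau}^*\|_{L^2(\upsilon)} .
\]
The identity $V_\lambda^*V_\lambda=I$ and interpolation with change of measure \cite{SteinWeiss58} give
\begin{equation}\label{eq:Lambda}
 \Lambda_\upsilon(\tau,\tilde\tau)\le\Lambda_\upsilon(\tau,\lambda)\Lambda_\upsilon(\lambda,\tilde\tau),\qquad
 \Lambda_{\upsilon_0^{1-\theta}\upsilon_1^\theta}\le\Lambda_{\upsilon_0}^{1-\theta}\Lambda_{\upsilon_1}^\theta\quad(0<\theta<1).
\end{equation}

\begin{lemma}\label{lem:fibre}
\begin{enumerate}[label=(\roman*)]
\item If $\upsilon$ is one of $u_-,u,u_+$, then $\Lambda_\upsilon(\tau,\tilde\tau)\lesssim e^{\delta d(\tau,\tilde\tau)/2}$.
\item If $s\le\tilde s$ and $M=e^{\vartheta(\tilde s-s)/2}$, then $\Lambda_{u_\pm}(o_s,o_{\tilde s})\lesssim M^{7\delta/8}$.
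\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1. Weights of one variable.}
Let $\upsilon=f(\xi_1)$. Apply \eqref{eq:marginals} to $f^{-1}$ at $\tilde\tau$ and take adjoints. This shows that $V_{\tilde\tau}^*$ is a contraction from $L^2(\upsilon)$ to the $L^2$ space with weight $1/(f^{-1}*G_{\sigma(\tilde\tau)})$. Then apply \eqref{eq:marginals} to $f$ at $\tau$. We get
\[
 \Lambda_\upsilon(\tau,\tilde\tau)^2\le\sup_{\R}\,(f*G_{\sigma(\tau)})(f^{-1}*G_{\sigma(\tilde\tau)}).
\]
The same holds for functions of $x_1$, with $\widehat\sigma$. For $F$ and $\gamma\ge0$ as in Lemma~\ref{lem:cantor}, it follows that
\begin{equation}\label{eq:onevar}
 \Lambda_{\Delta_F(\xi_1)^\gamma}(\tau,\tilde\tau)\lesssim\max\Big\{1,\frac{\sigma(\tau)}{\sigma(\tilde\tau)}\Big\}^{\gamma/2},\qquad
 \Lambda_{\Delta_F(x_1)^{-\gamma}}(\tau,\tilde\tau)\lesssim\max\Big\{1,\frac{\widehat\sigma(\tilde\tau)}{\widehat\sigma(\tau)}\Big\}^{\gamma/2}.
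\end{equation}
By \eqref{eq:harnack}, both ratios are at most $e^{d(\tau,\tilde\tau)/2}$. Take $\gamma=2\delta$ and interpolate with $\theta=1/2$. This proves (i).

\smallskip\noindent\emph{2. The absolute kernel.}
Put $\upsilon_1=\Delta_\Ca(x_1)^{-2/5}|\xi_1|^{4/5}$. We claim that
\begin{equation}\label{eq:absolute}
 \Lambda_{\upsilon_1}(o_s,o_{\tilde s})\lesssim M^{1/2}.
\end{equation}
By \eqref{eq:geodesic}, the operator $V_{o_s}V_{o_{\tilde s}}^*$ is a tensor product over the pairs $(x_j,\xi_j)$. The factors with $j\ge2$ are contractions. So we may assume $N=1$. Put $y=e^{\vartheta s}$ and $\tilde y=e^{\vartheta\tilde s}$. A Gaussian integral shows that the kernel has modulus
\[
 \frac m\pi\left(\frac{2\sqrt{y\tilde y}}{y+\tilde y}\right)^{1/2}
 \exp\left(-m\,\frac{(x-\tilde x)^2+y\tilde y(\xi-\tilde\xi)^2}{y+\tilde y}\right).
\]
This is $(2M+2/M)^{1/2}$ times a product of two Gaussian probability densities. Apply the last assertion of Lemma~\ref{lem:cantor} in each variable. This proves \eqref{eq:absolute}. The exponent $4/5$ is allowed because the singular set in $\xi_1$ is a point.

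\smallskip\noindent\emph{3. Interpolation.}
Put $\theta=5\delta/4$ and $\gamma=\delta/(2-2\theta)<1/2$. Then $u_+=(\Delta_\Ca(x_1)^{-\gamma})^{1-\theta}\upsilon_1^\theta$. By \eqref{eq:widths}, both ratios in \eqref{eq:onevar} equal $M$. Hence
\[
 \Lambda_{u_+}(o_s,o_{\tilde s})\lesssim M^{\gamma(1-\theta)/2}M^{\theta/2}=M^{\delta/4+5\delta/8}=M^{7\delta/8}.
\]
For $u_-$, interpolate between $\Delta_\Ca(\xi_1)^\gamma$ and $|x_1|^{-4/5}\Delta_\Ca(\xi_1)^{2/5}$ in the same way.
\end{proof}

\subsection{The two good weights}
On $\mathcal U$, define
\[
 s(\tau)=\log|\tau_n|,\qquad r(\tau)=\log\frac{|\tau_n|}{\rho(\tau)}\ge0 .
\]
The coordinate $\tau_n$ maps $\mathcal U$ to the upper half-plane. By the Schwarz--Pick lemma, $s$ is $1$-Lipschitz for $d$. Since $|\rho(\tau,o_{s(\tau)})|\le|\tau_n|$, we also have
\begin{equation}\label{eq:togeodesic}
 d(\tau,o_{s(\tau)})\le r(\tau)+\log4 .
\end{equation}

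\begin{proposition}\label{prop:good}
The projection $P_\eta$ is bounded on $L^2(w_-)$ and on $L^2(w_+)$.
\end{proposition}

\begin{proof}
Write $s,r$ and $\tilde s,\tilde r$ for the values of the two functions at $\tau$ and $\tilde\tau$. Use Lemma~\ref{lem:FJ}(iii) and Minkowski's inequality in the fibre. It suffices to show that the positive kernel
\[
 R(\tau,\tilde\tau)=|\kappa(\tau,\tilde\tau)|\,e^{a(\tilde s-s)/2}\Lambda_{u_\pm}(\tau,\tilde\tau)
\]
defines a bounded operator on $L^2(\mathcal U,\nu)$, uniformly in $m$.

If $|s-\tilde s|\le3$, Lemma~\ref{lem:fibre}(i) gives $R\lesssim e^{-(\alpha-\delta)d/2}$. This is comparable to the modulus of the kernel \eqref{eq:kappa} with parameter $\alpha-\delta>n$. So this part is bounded.

Let $|s-\tilde s|>3$. One of $|\tau_n|,|\tilde\tau_n|$ is then more than $16$ times the other. Since $|\tau'|^2\le|\tau_n|$,
\[
 |\rho(\tau,\tilde\tau)|\ge\tfrac12\big||\tau_n|-|\tilde\tau_n|\big|-|\tau_n\tilde\tau_n|^{1/2}\ge\tfrac15\max\{|\tau_n|,|\tilde\tau_n|\}.
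\]
Thus $|\kappa(\tau,\tilde\tau)|\lesssim e^{-\alpha(r+\tilde r+|s-\tilde s|)/2}$. By \eqref{eq:Lambda}, \eqref{eq:togeodesic}, and Lemma~\ref{lem:fibre}(i),
\[
 \Lambda_{u_\pm}(\tau,\tilde\tau)\lesssim e^{\delta(r+\tilde r)/2}\Lambda_{u_\pm}(o_s,o_{\tilde s}).
\]
If $s<\tilde s$, use Lemma~\ref{lem:fibre}(ii). The coefficient of $|s-\tilde s|$ in the resulting exponent is
\[
 -\frac{\alpha-a}2+\frac7{16}\vartheta\delta=-\frac{\vartheta\delta}{32}.
\]
If $s>\tilde s$, use Lemma~\ref{lem:fibre}(i). The coefficient is then $-(\alpha+a-\delta)/2$, which is smaller. In both cases,
\[
 R(\tau,\tilde\tau)\lesssim H(\tau)H(\tilde\tau)e^{-\vartheta\delta|s-\tilde s|/32},\qquad H=e^{-(\alpha-\delta)r/2}.
\]
Let $S_j=\{j\le s<j+1\}$ for $j\in\mathbb Z$. By \eqref{eq:togeodesic} and $\alpha-\delta>n$,
\[
 \int_{S_j}H^2\,d\nu\lesssim\int_{\mathcal U}e^{-(\alpha-\delta)d(\tau,o_j)}\,d\nu(\tau)\lesssim1 .
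\]
So the block of this part on $S_j\times S_k$ has norm at most $Ce^{-\vartheta\delta|j-k|/32}$. Summing along diagonals completes the proof.
\end{proof}

\subsection{The bad weight}
\begin{proposition}\label{prop:bad}
The projection $P_\eta$ is unbounded on $L^2(w)$.
\end{proposition}

\begin{proof}
Assume that it is bounded.

\smallskip\noindent\emph{1. An inequality along the geodesic.}
We claim that, for $\ell>0$, $M=e^{\vartheta\ell/2}$, and every Schwartz function $g$,
\begin{equation}\label{eq:necessary}
 \|V_{o_{-\ell}}g\|_{L^2(u)}^2\lesssim M^{15\delta/8}\|V_{o_0}g\|_{L^2(u)}^2 .
\end{equation}
Let $B_s$ be the $d$-ball of radius one about $o_s$. Put $f(\tau)=\mathbf1_{B_0}(\tau)\kappa(\tau,o_0)V_\tau g$. The mean value property gives
\[
 P^{(m)}f(\tau)=\left(\int_{B_0}\kappa(\tau,\tilde\tau)\kappa(\tilde\tau,o_0)\,d\nu(\tilde\tau)\right)V_\tau g
 =c\,\kappa(\tau,o_0)V_\tau g,\qquad c>0 .
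\]
On $B_s$ we have $|\tau_n|\asymp e^s$ and $|\kappa(\tau,o_0)|^2\asymp e^{-\alpha|s|}$. Lemma~\ref{lem:fibre}(i) gives $\|V_\tau g\|_{L^2(u)}\asymp\|V_{o_s}g\|_{L^2(u)}$ there. Compare the norm of $P^{(m)}f$ on $B_{-\ell}$ with the norm of $f$. By Lemma~\ref{lem:FJ}(iii), for almost every $m$,
\[
 e^{-(\alpha-a)\ell}\|V_{o_{-\ell}}g\|_{L^2(u)}^2\lesssim\|V_{o_0}g\|_{L^2(u)}^2 .
\]
This is \eqref{eq:necessary}. The Schwartz function $V_\tau g$ depends continuously on $m$, and $u$ defines a tempered measure. So \eqref{eq:necessary} holds for every $m$. From now on $m=\pi$.

\smallskip\noindent\emph{2. A function adapted to $\Ca$ in both variables.}
Let $k\ge1$ and choose $\ell$ so that $M=b^k$. Fix a smooth $\chi\ge0$ supported in $[-1/10,1/10]$ with $\|\chi\|_2=1$. Then $|\widehat\chi|\gtrsim1$ on $[0,1]$. Put
\[
 g_1(q)=L^{-k/2}\sum_{0\le c_0,\dots,c_{k-1}<L}\chi\Big(q-\sum_{j=0}^{k-1}c_jb^j\Big).
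\]
Then $\|g_1\|_2=1$, and $\Delta_\Ca\le1$ on the support of $g_1$. Moreover,
\[
 |\widehat{g_1}(y)|^2=L^{-k}|\widehat\chi(y)|^2\prod_{j=0}^{k-1}\Big|\sum_{c=0}^{L-1}e^{2\pi icb^jy}\Big|^2 .
\]
Let $I_k$ be the set of $y\in[0,1)$ whose first $k$ digits in base $b$ are less than $L$. Then $|I_k|=(4L)^{-k}$, and $\Delta_\Ca\le1/M$ on $I_k$. For $y\in I_k$ and $j<k$, the fractional part of $b^jy$ is at most $L/b=1/(4L)$. So all terms of the $j$th sum lie in the first quadrant, and this sum has modulus at least $L/\sqrt2$. Therefore
\begin{equation}\label{eq:concentration}
 \int_{I_k}|\widehat{g_1}|^2\gtrsim(4L)^{-k}L^{-k}(L^2/2)^k=8^{-k}.
\end{equation}
The number $8$ does not depend on $L$. Let $g$ be the product of $g_1(q_1)$ and a fixed Schwartz function of norm one in the remaining variables.

\smallskip\noindent\emph{3. The two norms.}
We use \eqref{eq:marginals}, \eqref{eq:widths}, and Lemma~\ref{lem:cantor}. At $o_0$, both widths are comparable to one. Hence
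\[
 \int|V_{o_0}g|^2\Delta_\Ca(\xi_1)^{2\delta}\lesssim1,\qquad
 \int|V_{o_0}g|^2\Delta_\Ca(x_1)^{-2\delta}\lesssim1 .
\]
By Cauchy--Schwarz, $\|V_{o_0}g\|_{L^2(u)}^2\lesssim1$.

At $o_{-\ell}$, we have $\sigma\asymp M$ and $\widehat\sigma\asymp1/M$. With \eqref{eq:concentration}, this gives
\[
 \int|V_{o_{-\ell}}g|^2\Delta_\Ca(\xi_1)^{-\delta}\lesssim M^{-\delta},\qquad
 \int|V_{o_{-\ell}}g|^2\Delta_\Ca(x_1)^{-\delta/2}\gtrsim8^{-k}M^{\delta/2}.
\]
Write $\Delta_\Ca(x_1)^{-\delta/2}=u^{1/2}\Delta_\Ca(\xi_1)^{-\delta/2}$ and apply Cauchy--Schwarz once more. We obtain
\[
 \|V_{o_{-\ell}}g\|_{L^2(u)}^2\gtrsim64^{-k}M^{2\delta}.
\]
Now \eqref{eq:necessary} gives $(b^{\delta/8}/64)^k\lesssim1$ for all $k$. This contradicts the choice of $L$.
\end{proof}

\section{Averaging conditions}\label{sec:averages}
The distance to $\Ca$ is the infimum of the distances to its points. So $w$ is an infimum of translates of $w_+$ and a supremum of translates of $w_-$. Near any given point, one translate of each is already a good approximation. The following definition makes this precise.

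\begin{definition}\label{def:tight}
A triple $(w_-,w,w_+)$ of weights on a bounded symmetric domain $D$ is \emph{tight} if the following holds. For each $\varphi\in\Aut(D)$, there are $\varphi_\pm\in\Aut^0(D)$ and $c_\varphi\in\R$ such that the weights $\tilde w_\pm=w_\pm\circ\varphi_\pm\circ\varphi$ satisfy
\begin{equation}\label{eq:tight}
 \tilde w_-\le w\circ\varphi\le\tilde w_+,\qquad
 \int_B|\log\tilde w_\pm-c_\varphi|\,dV\le C_B
\end{equation}
for all compact $B\subset D$. The constant $C_B$ must not depend on $\varphi$.
\end{definition}

It suffices to check this for $\varphi$ in a transitive subgroup. Indeed, every automorphism is such a $\varphi$ composed on the right with an element of the stabilizer of $0$. The stabilizer is compact and preserves $dV$.

\begin{lemma}\label{lem:tight-average}
If the triple is tight, then $[w]_\psi\le C_\psi[w_-]_\psi[w_+]_\psi$ for every test pair $\psi$.
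\end{lemma}
\begin{proof}
Each $\psi_i$ dominates a nonzero bounded nonnegative function with compact support. Apply Jensen's inequality to these two densities and use \eqref{eq:tight}. We get a constant $c_\psi>0$, independent of $\varphi$, such that
\[
 \int\psi_1\tilde w_-\,d\mueta\ge c_\psi e^{c_\varphi},\qquad
 \int\psi_2\tilde w_+^{-1}\,d\mueta\ge c_\psi e^{-c_\varphi}.
\]
The definition \eqref{eq:char} now gives
\begin{align*}
 \int\psi_1\,(w\circ\varphi)\,d\mueta&\le\int\psi_1\tilde w_+\,d\mueta\le c_\psi^{-1}e^{c_\varphi}[w_+]_\psi,\\
 \int\psi_2\,(w\circ\varphi)^{-1}\,d\mueta&\le\int\psi_2\tilde w_-^{-1}\,d\mueta\le c_\psi^{-1}e^{-c_\varphi}[w_-]_\psi .
\end{align*}
Multiply the two inequalities.
\end{proof}

\begin{lemma}\label{lem:tight}
The triple \eqref{eq:weights} is tight.
\end{lemma}
\begin{proof}
Let $\varphi\in\Gamma$. Then $x_1\circ\varphi=y+\sigma\,\ell(x,\xi)$, where $y\in\R$, $\sigma>0$, and $\ell$ is a linear functional of norm one. Similarly, $\xi_1\circ\varphi=y'+\sigma'\ell'(x,\xi)$. Choose points $x_*,\xi_*\in\Ca$ nearest to $y$ and $y'$. Let $\varphi_-$ and $\varphi_+$ be automorphisms of type (a) that translate $x_1$ by $-x_*$ and $\xi_1$ by $-\xi_*$, respectively. Since $\Delta_\Ca\le\Delta_{\{x_*\}}$ and $\Delta_\Ca\le\Delta_{\{\xi_*\}}$, the pointwise inequalities in \eqref{eq:tight} hold.

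Fix a compact set $B$. The image of Lebesgue measure on $B$ under $\ell(x,\xi)$ has bounded density and bounded support, uniformly in $\ell$. Let $F$ be $\Ca$ or $\{x_*\}$. In both cases $\Delta_F(y)=\Delta_\Ca(y)$. Lemma~\ref{lem:cantor} gives
\[
 \int_B\left(\frac{\Delta_F(x_1\circ\varphi)}{\Delta_\Ca(y)+\sigma}\right)^{\pm1/4}dV\le C_B .
\]
So the logarithm of this quotient is bounded in $L^1(B)$. The same holds for $\xi_1$. Finally, $\varphi$ acts on $\tau$ by an isometry $\varphi_1$ of $\mathcal U$, and $s$ is Lipschitz. Hence $s(\varphi_1\tau)-s(\varphi_1o_0)$ is bounded on $B$, uniformly in $\varphi$. This proves \eqref{eq:tight} with
\[
 c_\varphi=-a\,s(\varphi_1o_0)+\delta\log\frac{\Delta_\Ca(y')+\sigma'}{\Delta_\Ca(y)+\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:three}}]
By Lemma~\ref{lem:tight-average}, properties (i)--(iii) follow once we find a tight triple that satisfies (i) and (ii).

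\smallskip\noindent\emph{1. Irreducible domains.}
We use induction on the rank, for all $\eta>-1$ at once. In rank two, apply Propositions~\ref{prop:good} and \ref{prop:bad} and Lemma~\ref{lem:tight}. Let $D$ have rank at least three. Take a triple for the pair $(D_1,\eta_1)$ of Lemma~\ref{lem:FJ}. Regard its members as functions on $D$ that depend only on $\tau$. Lemma~\ref{lem:FJ}(ii) gives (i) and (ii).

Each $\varphi\in\Gamma$ induces an automorphism of $D_1$. The two maps that Definition~\ref{def:tight} assigns to it lift to $\Gamma$. The image of Lebesgue measure on a compact subset of $D$ under $\tau$ has bounded density and compact support in $D_1$. So the triple is tight on $D$.

\smallskip\noindent\emph{2. Reducible domains.}
If $D$ is reducible and is not a product of balls, then $D=D'\times D''$ with $D'$ irreducible of rank at least two. Take a triple on $D'$ and regard it as a triple on $D$. The projection of $D$ is the tensor product of the two projections, so the weighted norms do not change. The triple is tight, as one sees from the transitive group $\Aut^0(D')\times\Aut^0(D'')$.

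\smallskip\noindent\emph{3. The Berezin condition.}
Let $\eta$ be an integer. Then $1/K(z,\zeta)$ is a polynomial in $z$ and $\overline\zeta$. The kernel of $E_0$ with respect to $\mueta$ is $1=K\cdot(1/K)$. So $E_0f$ is a finite sum of terms $b_1P_\eta(b_2f)$ with bounded $b_1,b_2$. Hence $\|E_0\|_{L^2(\upsilon)}\lesssim\|P_\eta\|_{L^2(\upsilon)}$ for every scalar weight $\upsilon$. Take $\upsilon=w_\pm\circ\varphi$ and use \eqref{eq:invariance}. This gives $[w_\pm]_{(1,1)}<\infty$. By (iii), $[w]_{(1,1)}<\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Theorem~\ref{thm:balls} gives (i)$\Rightarrow$(ii). By \eqref{eq:berezin}, (ii) implies (iii) with $\psi=(1,1)$. Suppose that (iii) holds and (i) fails. Take the weights of Theorem~\ref{thm:three}. Then $[w_\pm]_\psi<\infty$, and so $[w]_\psi<\infty$. But $P_\eta$ is unbounded on $L^2(w)$. This contradicts (iii).
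\end{proof}

\begin{remark}
Theorem~\ref{thm:three} also excludes any collection of invariant averaging conditions, each imposed with its own constant. It does not exclude a single supremum over infinitely many inequivalent test pairs. Such a family would have to detect functions like the one in Proposition~\ref{prop:bad}. Our counterexample concerns $p=2$, which is all that the classification needs. We have not determined whether the kernel test fails for each fixed $p\ne2$.
\end{remark}

\end{document}
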